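\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{descartes}{Descartes' rule of signs}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{{\mathcal A}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\mn}{mn}

\title[One wrong sign]{One Wrong Sign and Exponentially Many Positive Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sparse system of $n$ polynomial equations in $n$ variables has at most one
positive solution when the maximal minors of its exponent and coefficient
matrices agree in sign. We show that a single exception, with all minors
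nonzero, allows exponentially many nondegenerate positive solutions. For
$n+k+1$ monomials and all $n,k\ge2$, we obtain a fixed power of
$\binom{n+k}{n}$ solutions. Thus, counting wrong signs gives a Descartes' rule
for univariate polynomials and for circuits, and for no other fixed value of
$n$ or of $k$.
\end{abstract}

\maketitle

\section{Introduction}

The model for all bounds on the number of positive solutions of polynomial
equations is the following statement from 1637.

\begin{descartes}
If the nonzero coefficients of a real polynomial in one variable, listed by
increasing degree, change sign $s$ times, then the polynomial has at most $s$
positive roots.
\end{descartes}

In particular, a polynomial in which only a few coefficients have the ``wrong''
sign has only a few positive roots, however many terms it has. This paper is
about that feature of the rule in several variables.

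Itenberg and Roy~\cite{IR} proposed a multivariate rule based on the signs of
the individual coefficients, which was disproved by Li and Wang~\cite{LW}. The
later work of M\"uller, Feliu, Regensburger, Conradi, Shiu and
Dickenstein~\cite{MFRCSD} uses the signs of minors instead. Fix
$\A=\{w_0,\dots,w_{n+k}\}\subset\Z^n$ with $w_0=0$ and a real matrix
$C=(c_{i,j})$ with columns $C_0,\dots,C_{n+k}\in\R^n$. Let $n_\A(C)$ be the
number of positive solutions of
\begin{equation}\label{E:system}
f_i(x)=\sum_{j=0}^{n+k}c_{i,j}x^{w_j}=0,\qquad i=1,\dots,n.
\end{equation}
For each subset $I\subset\{1,\dots,n+k\}$ with $n$ elements, put
\[
\pi_I=\det(w_j)_{j\in I}\cdot\det(C_j)_{j\in I}.
\]
By the Cauchy--Binet formula, the toric Jacobian
$\det(x_l\,\partial f_i/\partial x_l)$ is $\sum_I\pi_I\prod_{j\in I}x^{w_j}$.
We define the \emph{number of wrong signs} as
\[
d(\A,C)=\min\bigl(\#\{I:\pi_I>0\},\ \#\{I:\pi_I<0\}\bigr).
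\]
If $d(\A,C)=0$ and some $\pi_I$ is nonzero, then $n_\A(C)\le1$
\cite[Theorem~1.5]{MFRCSD}. Bihan and Dickenstein~\cite{BD} extended this to a
full rule of signs for circuits, the case $k=1$, which they later sharpened
with Forsg{\aa}rd~\cite{BDF}. Their rule, like Descartes' rule for $n=1$, gives
$n_\A(C)\le 2d(\A,C)+1$ (see Proposition~\ref{P:one}). This suggests the
following question.

\begin{problem}
Is the number of nondegenerate positive solutions of~\eqref{E:system} bounded
in terms of $d(\A,C)$? If not, is it at least polynomial in the number of
monomials when $d(\A,C)$ is fixed?
\end{problem}

Both answers are negative, already for $d(\A,C)=1$ and with no vanishing minor.
Our main result is Theorem~\ref{thm:main}. It gives, for instance, systems in
$n$ variables with $4n-1$ monomials and at least $2^{(n+1)/2}$ positive
solutions, in which one of the numbers $\pi_I$ is positive and all the others
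are negative. In other words, the two uniform oriented matroids being compared
differ by a single mutation.

Without any sign condition, Bihan~\cite{B2} recently constructed systems with
$\binom{n+k}{n}$ nondegenerate positive solutions. We show in
Theorem~\ref{thm:power} that one wrong sign suffices to reach a fixed power of
this number, for all $n,k\ge2$. Bihan~\cite{B1} has also obtained upper bounds
for general supports in terms of the signs of the maximal minors of the
coefficient matrix, the exponent matrix and its liftings. By our result, any
bound of this kind must be exponentially large on some sign patterns with
$d(\A,C)=1$.

We do not narrow the gap between the unrestricted lower bounds and the upper
bounds of Khovanskii~\cite{Kh} and Bihan--Sottile~\cite{BS}, and we do not
claim that our exponents are optimal.

Several ideas in the proof are borrowed. The passage to a piecewise linear
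limit is Viro's method (see~\cite{St}). Composing sawtooth maps is a standard
source of exponentially many oscillations (see~\cite{Te}), and cancelling
intermediate results by running a computation backwards goes back to
Bennett~\cite{Ben}. The signs of minors are controlled by lexicographic
perturbations, as in the theory of oriented matroids~\cite{OM}, starting from
a variant of the whirl matroid. The point of the construction is that all of
this can be done at the cost of only one sign.

Section~\ref{sec:statement} fixes the notation and states the main result,
whose consequences are drawn in Section~\ref{sec:coro}. The construction
occupies Section~\ref{sec:proofs}. In Section~\ref{sec:opt} we show that the
hypotheses cannot be weakened.

\section{Opposite pairs and statement of our main result}\label{sec:statement}

\subsection{The matrices $A$ and $C$}

Let $A$ be the $(n+1)\times(n+k+1)$ matrix with columns $(1,w_j)$. The first
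factor of $\pi_I$ is the maximal minor of $A$ indexed by $\{0\}\cup I$. A
matrix is \emph{uniform} if none of its maximal minors vanishes. A solution is
\emph{nondegenerate} if the Jacobian matrix of the system is invertible there.

\begin{definition}
We denote by $\Xi^1_{n,k}$ the largest number of nondegenerate positive
solutions of a system~\eqref{E:system} such that $A$ and $C$ are uniform and
$d(\A,C)=1$.
\end{definition}

\subsection{Opposite pairs}

Take real $n\times k$ matrices $P$ and $Q$, signs
$\sigma_1,\dots,\sigma_n,\tau_1,\dots,\tau_k\in\{\pm1\}$ and constants
$c_1,\dots,c_n\in\R$. We consider the system with real exponents
\begin{equation}\label{E:PQ}
x_i=c_i+\sum_{j=1}^k\sigma_i\tau_jP_{ij}\prod_{l=1}^n
x_l^{\sigma_l\tau_jQ_{lj}},\qquad i=1,\dots,n.
\end{equation}

\begin{definition}
The pair $(P,Q)$ is \emph{opposite} if all the entries of $P$ and $Q$ are
positive and, for every $r\ge1$ and every choice $S$ of $r$ rows and $r$
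columns,
\[
\sgn\det Q_S=(-1)^{r-1}\sgn\det P_S.
\]
Here both sides are allowed to be zero.
\end{definition}

This property is preserved if a row or a column of either matrix is multiplied
by a positive number. It is also preserved if the same row, or the same column,
is repeated in both matrices.

\begin{lemma}\label{L:reduction}
Suppose that $(P,Q)$ is a limit of opposite pairs and that~\eqref{E:PQ} has $M$
nondegenerate positive solutions. Then $\Xi^1_{n',k'}\ge M$ for all $n'\ge n$
and $k'\ge k$.
\end{lemma}

\begin{proof}
Nondegenerate positive solutions persist under small changes of coefficients
and exponents, so we may assume that $(P,Q)$ is opposite. To increase $k$,
repeat a column, with its sign $\tau_j$, and halve the two copies in $P$. The
system does not change. To increase $n$, repeat a row, with its $\sigma_i$ and
$c_i$, and halve the two copies in $Q$. The new system is equivalent to the old
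one together with the equality of the two corresponding variables. So we may
assume $(n',k')=(n,k)$.

Suppose that some minor $\det P_S$ vanishes, and take one of minimal size $r$.
Then $r\ge2$. Choose a position in $S$, increase that entry of $P$ by a small
$\varepsilon>0$ and decrease that entry of $Q$ by $\varepsilon$. Nonzero minors
keep their signs. A vanishing minor through the chosen position becomes
$\varepsilon$ times a cofactor in $P$, and $-\varepsilon$ times the
corresponding cofactor in $Q$. These cofactors have size one less, and at least
$1$, so the pair stays opposite. Moreover $\det P_S$ is now nonzero. After
finitely many steps, no minor of $P$ or $Q$ vanishes.

List the nonconstant monomials of~\eqref{E:PQ} starting with $x_1,\dots,x_n$.
Their coefficient and exponent matrices are
\begin{equation}\label{E:blocks}
C'=\bigl(\,\mathrm{Id}\ \big|\ (-\sigma_i\tau_jP_{ij})\,\bigr),\qquad
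W=\bigl(\,\mathrm{Id}\ \big|\ (\sigma_i\tau_jQ_{ij})\,\bigr).
\end{equation}
Hence $\pi_{\{1,\dots,n\}}=1$, and every other $\pi_I$ is of the form
$(-1)^r\det P_S\det Q_S<0$. These are open conditions. A last small
perturbation makes $A$ and $C$ uniform and the exponents rational, and a
substitution $x_i\mapsto x_i^N$ makes the exponents integral.
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $m,a,b$ be positive integers with $\min(a,b)=1$. If
\[
n\ge(4m-2)\,a+1\qquad\text{and}\qquad k\ge(4m-2)(b+1)+1,
\]
then $\Xi^1_{n,k}\ge(2ab)^m$.
\end{thm}

A simpler construction covers the smallest values of $n$ and $k$.

\begin{prop}\label{P:two}
For all $n,k\ge2$ we have $\Xi^1_{n,k}\ge\max(n,k-1)$.
\end{prop}

Both statements are proved in Section~\ref{sec:proofs}.

\section{Bounds and number of monomials}\label{sec:coro}

Taking $a=1$ and $b=2$ in Theorem~\ref{thm:main} answers the problem in the
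Introduction.

\begin{corollary}
For every positive $n\equiv3\pmod4$ there is a system~\eqref{E:system} with
$4n-1$ monomials, uniform matrices and exactly one wrong sign, which has at
least $2^{(n+1)/2}$ nondegenerate positive solutions.
\end{corollary}

Letting $a$ or $b$ grow instead gives the following.

\begin{corollary}
For fixed $k\ge5$, the number $\Xi^1_{n,k}$ grows at least like
$n^{\lfloor(k+3)/8\rfloor}$. For fixed $n\ge3$, it grows at least like
$k^{\lfloor(n+1)/4\rfloor}$.
\end{corollary}

We can also treat all values of $n$ and $k$ at once.

\begin{thm}\label{thm:power}
For all $n,k\ge2$ we have $\Xi^1_{n,k}\ge\binom{n+k}{n}^{1/48}$.
\end{thm}

\begin{proof}
Let $p=\min(n,k)$. If $p\le4$, put $M=\max(n,k-1)\ge2$. Then
$\binom{n+k}{n}\le(2M+1)^4\le M^{12}$, and Proposition~\ref{P:two} applies.

If $p\ge5$, let $m$ be the largest integer with $4m-1\le n$ and $8m-3\le k$.
Then $4m-2\le p\le12m$. Let $\nu\ge1$ be the larger of
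$\lfloor\frac{n-1}{4m-2}\rfloor$ and $\lfloor\frac{k-1}{4m-2}\rfloor-1$.
Theorem~\ref{thm:main} gives $\Xi^1_{n,k}\ge(2\nu)^m$. On the other hand
$n+k\le(4m-2)(2\nu+3)\le5\nu p$, so that
\[
\binom{n+k}{n}\le\Bigl(\frac{e(n+k)}{p}\Bigr)^p\le(14\nu)^{12m}
\le(2\nu)^{48m}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofs}

We construct a family of opposite pairs in Section~\ref{S:pairs} and an
oscillating piecewise linear recursion in Section~\ref{S:PL}. In
Section~\ref{S:proof} we realize the recursion by a member of the family.

Put $L=4m-1$ and $\nu=ab=\max(a,b)$. By Lemma~\ref{L:reduction}, it suffices to
work with $n=(L-1)a+1$ and $k=(L-1)(b+1)+1$. We divide the rows and the columns
of an $n\times k$ matrix into $L$ consecutive blocks. For $\ell<L$, block
$\ell$ has a set $R_\ell$ of $a$ rows, and $b+1$ columns labelled
$(\ell,0),\dots,(\ell,b)$. The last block has one row and one column $(L,0)$.

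\subsection{A family of opposite pairs}\label{S:pairs}

A \emph{staircase matrix} is an $n\times k$ matrix whose entries are $0$ above
the diagonal blocks and $1$ elsewhere, with one exception: for each $\ell<L$,
the last column of the $\ell$-th diagonal block is an arbitrary strictly
increasing sequence of positive numbers ending with $1$.

Let $P^\circ$ be the staircase matrix in which all these sequences are
$(1-\zeta_1,\dots,1-\zeta_a)$, where $\zeta_i=4^{-i}$ for $i<a$ and
$\zeta_a=0$. We write $E$ for an all-one matrix of any size.

\begin{lemma}\label{L:stair}
For any staircase matrix $P$ and all sufficiently small $\kappa>0$, the pair
$(P+\kappa E,\ 2E-P^\circ)$ is opposite.
\end{lemma}

\begin{proof}
All the entries are positive. Let $S$ consist of $r$ rows and $r$ columns, and
let $M_1,\dots,M_r$ be the rows of $P_S$. Put $M_0=0$, $M_{r+1}=(1,\dots,1)$ and
$\Delta_s=M_{s+1}-M_s$ for $0\le s\le r$. The entries $\Delta_{s,t}$ are
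nonnegative.

Each column of $P$ increases from $0$ to $1$, and it reaches $1$ no later than
the first row in which the next column is positive. Therefore, if $t<t'$,
$\Delta_{s,t}>0$ and $\Delta_{s',t'}>0$, then $s\le s'$. So only the diagonal
terms contribute to the determinants
\[
X=\det(\Delta_0,\dots,\Delta_{r-1})=\prod_{t=1}^r\Delta_{t-1,t},\qquad
Y=\det(\Delta_1,\dots,\Delta_r)=\prod_{t=1}^r\Delta_{t,t}.
\]
Subtracting consecutive rows and using $\sum_s\Delta_s=(1,\dots,1)$, we get
for every real $\kappa$
\begin{equation}\label{E:XY}
\det(P_S+\kappa E)=(1+\kappa)X+(-1)^{r-1}\kappa Y.
\end{equation}
For small $\kappa>0$, this is positive if $X>0$, and has the sign of
$(-1)^{r-1}Y$ if $X=0$.

Define $\Delta^\circ_{s,t}$, $X^\circ$ and $Y^\circ$ in the same way from
$P^\circ$. They vanish exactly when $\Delta_{s,t}$, $X$ and $Y$ do. In a column
of $P^\circ$, each positive increment is at least three times the sum of all
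the later ones. Hence $Y^\circ\le X^\circ/3$ whenever $X^\circ>0$.
By~\eqref{E:XY},
\[
\det(P^\circ_S-2E)=-X^\circ-2(-1)^{r-1}Y^\circ,
\]
and its sign is minus the sign of $\det(P_S+\kappa E)$. Multiplying by $(-1)^r$
gives the result.
\end{proof}

We now perturb these pairs. Suppose that each $\ell<L$ has been given a sign
$\sigma_\ell$ and an index $\rho(\ell)$ with $0\le\rho(\ell)<\ell$. Let $N$ be
either of the two matrices in Lemma~\ref{L:stair}, and let
$\eta=(\eta_{\ell j})$ satisfy
\[
0<\eta_{\ell1}<\dots<\eta_{\ell b}<1\qquad(1\le\ell<L).
\]
We transform $N$ in $L-1$ steps. If $\rho(\ell)\ge1$, step $\ell$ adds
$\sigma_\ell\eta_{\ell j}$ times column $(\rho(\ell),0)$ to column $(\ell,j)$,
for $j=1,\dots,b$. If $\rho(\ell)=0$, it does nothing. We denote the result by
$N(\eta)$, and we call $\eta$ \emph{admissible} for $N$ if at each step every
nonzero minor keeps its sign. Admissible parameters can be chosen one step at a
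time, since it suffices to take the $\eta_{\ell j}$ small enough once the
earlier steps are fixed.

\begin{lemma}\label{L:shear}
The set of parameters admissible for $N$ is open. If $\eta'$ is admissible for
$P+\kappa E$ and $\eta$ is admissible for $2E-P^\circ$, then the pair formed by
$(P+\kappa E)(\eta')$ and $(2E-P^\circ)(\eta)$ is opposite.
\end{lemma}

\begin{proof}
Consider a step $\ell$ with $\rho(\ell)\ge1$. Before it, the columns
$(\ell,1),\dots,(\ell,b)$ are all equal, because $a=1$ or $b=1$. Let $\Gamma$
be a minor. It does not change if it involves column $(\rho(\ell),0)$ or none
of the modified columns. It remains zero if it involves at least three modified
columns. In the other cases it becomes
\[
\Gamma+\sigma_\ell\eta_{\ell j}\Gamma'\qquad\text{or}\qquad
\sigma_\ell(\eta_{\ell j}-\eta_{\ell j'})\Gamma',
\]
according as it involves one modified column $(\ell,j)$, or two modified
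columns $(\ell,j')$, $(\ell,j)$ with $j'<j$. Here $\Gamma'$ is obtained from
$\Gamma$ by replacing column $(\ell,j)$ with column $(\rho(\ell),0)$.

Thus a nonzero minor keeps its sign, while a zero minor either stays zero or
acquires the sign of $\sigma_\ell\Gamma'$. This rule does not involve the values
of the parameters, and $\Gamma'$ has the same size as $\Gamma$. So each step
takes an opposite pair to an opposite pair. Also, the set of nonzero minors
before each step is the same for all admissible choices in the earlier steps.
Openness follows by induction on the number of steps.
\end{proof}

\subsection{A piecewise linear recursion}\label{S:PL}

A \emph{ramp of sign} $\sigma\in\{\pm1\}$ is a continuous piecewise linear
function $F:\R\to\R$ which vanishes near $-\infty$ and such that the successive
slopes of $\sigma F$ are $0<s_1<\dots<s_\nu$. We call $s_1,\dots,s_\nu$ the
\emph{slopes of the ramp}.

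\begin{lemma}\label{L:PL}
Put $\sigma_\ell=(-1)^{\ell-1}$. There are indices $0\le\rho(\ell)<\ell$ and,
for each $0<\delta<1/(2\nu)$, ramps $F_\ell$ of sign $\sigma_\ell$
\textup{(}$1\le\ell<L$\textup{)} with the following properties.
\begin{itemize}
\item[(i)] As $\delta\to0$, the slopes $s_{\ell j}$ of $F_\ell$ satisfy
$s_{\ell j}/\delta\to\bar s_{\ell j}$, where
$0<\bar s_{\ell1}<\dots<\bar s_{\ell\nu}$.
\item[(ii)] For $v\in\R$, define $U_0=0$, $U_1=v$ and
\begin{equation}\label{E:rec}
U_{\ell+1}=U_\ell+F_\ell(U_{\rho(\ell)}-U_\ell),\qquad 1\le\ell<L,
\end{equation}
and let $D(v)=v-U_L$. Then there are $(2\nu)^m$ compact intervals with disjoint
interiors such that $D$ is zero at one end of each and positive at the other.
\end{itemize}
\end{lemma}

\begin{proof}
If $F$ is a ramp of sign $+1$ with slopes $s_j<1$, define $F^*$ by
$\mathrm{id}-F^*=(\mathrm{id}-F)^{-1}$. It is a ramp of sign $-1$ with slopes
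$s_j/(1-s_j)$. For any fixed $Z\in\R$, the maps
\begin{equation}\label{E:inverse}
U\mapsto U+F(Z-U)\qquad\text{and}\qquad U\mapsto U+F^*(Z-U)
\end{equation}
are mutually inverse increasing bijections of $\R$.

We define intervals $J_1,\dots,J_{m+1}$, starting with $J_1=[0,1]$. Given
$J_\mu$, divide it into equal parts by points $t_0<\dots<t_{2\nu}$. With
$[z]_+=\max(z,0)$, put
\[
G_\mu(g)=2\delta\sum_{j=1}^{\nu}[g-t_{2j-1}]_+,\qquad
H_\mu(g)=\delta[g-t_0]_++2\delta\sum_{j=1}^{\nu-1}[g-t_{2j}]_+.
\]
These are ramps with slopes $2j\delta$ and $(2j-1)\delta$. The function
\[
\psi_\mu=(\mathrm{id}-H_\mu)^{-1}\circ(\mathrm{id}-G_\mu)-\mathrm{id}
\]
has the sign of $H_\mu-G_\mu$. So it is zero at $t_j$ for even $j$, and positive
for odd $j$. Let $J_{\mu+1}=[0,\min_{j\text{ odd}}\psi_\mu(t_j)]$. Each
$[t_{j-1},t_j]$ contains an interval which $\psi_\mu$ maps onto $J_{\mu+1}$,
ends to ends. By induction, $J_1$ contains $(2\nu)^m$ intervals with disjoint
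interiors which $\psi_m\circ\dots\circ\psi_1$ maps onto $J_{m+1}$, ends to ends.

We take for $F_1,\dots,F_{4m-2}$ the sequence
\[
G_1,H_1^*,\ G_2,H_2^*,\ \dots,\ G_m,H_m^*,\quad
H_{m-1},G_{m-1}^*,\ \dots,\ H_1,G_1^*.
\]
If $F_\ell$ carries the subscript $\mu$ in this list, we set $\rho(\ell)=0$ for
$\mu=1$ and $\rho(\ell)=2\mu-3$ for $\mu\ge2$. Property~(i) is clear.

Put $g_1=U_0-U_1=-v$ and $g_{\mu+1}=U_{2\mu-1}-U_{2\mu+1}$ for $1\le\mu\le m$.
Writing $Z=U_{\rho(2\mu)}$, we have $Z-U_{2\mu-1}=g_\mu$. Two steps
of~\eqref{E:rec} give $Z-U_{2\mu+1}=g_\mu+\psi_\mu(g_\mu)$, and so
$g_{\mu+1}=\psi_\mu(g_\mu)$.

Now fix $v$, and hence all the values $U_{\rho(\ell)}$. By~\eqref{E:inverse},
the last $2m-2$ steps apply an increasing bijection $\Theta$ which is the
inverse of the one applied by the first $2m-2$ steps. Thus
\[
D(v)=\Theta(U_{2m-1})-\Theta(U_{2m+1})
\]
has the sign of $g_{m+1}=\psi_m\circ\dots\circ\psi_1(-v)$. This proves~(ii).
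\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{S:proof}

For $T>0$, put
\[
\mx_T(z_0,\dots,z_b)=\frac1T\log\sum_je^{Tz_j},\qquad
\mn_T(z)=-\mx_T(-z).
\]
These analytic functions are $1$-Lipschitz for the sup norm. As $T\to\infty$,
they converge uniformly to $\mx_\infty=\max$ and $\mn_\infty=\min$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\sigma_\ell$ and $\rho(\ell)$ from Lemma~\ref{L:PL}, and let $\sigma_L=1$.
All the rows and columns of block $\ell$ receive the sign $\sigma_\ell$.

\smallskip
\emph{Step 1: the system.} For $1\le\ell\le L$, let $q_\ell\in\R^n$ be column
$(\ell,0)$ of $2E-P^\circ$. Its entries are $2$ in the blocks before $\ell$ and
$1$ elsewhere. Set $q_0=0$ and $\eta_{\ell0}=0$. Column $(\ell,j)$ of
$(2E-P^\circ)(\eta)$, for $\ell<L$, is
\[
q_\ell+\sigma_\ell\eta_{\ell j}\,q_{\rho(\ell)}
+\sum_{i\in R_\ell}\zeta_{ij}e_i.
\]
Here $e_i$ is a canonical basis vector, $\zeta_{ij}=0$ for $j<b$, and
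$\zeta_{ib}$ runs through $\zeta_1,\dots,\zeta_a$ as $i$ runs through $R_\ell$.

Take positive weights $\alpha_1,\dots,\alpha_n$ with sum $1$. Put $\omega_0=1$
and
\[
\omega_\ell=1+\sum_{i\in R_1\cup\dots\cup R_{\ell-1}}\alpha_i,\qquad
\Omega_{\ell j}=\omega_\ell+\sigma_\ell\eta_{\ell j}\omega_{\rho(\ell)}
+\sum_{i\in R_\ell}\zeta_{ij}\alpha_i,
\]
with $\Omega_{L0}=\omega_L$. Since $\eta_{\ell j}<1$ and
$\omega_{\rho(\ell)}\le\omega_\ell$, we have
\begin{equation}\label{E:contr}
\Omega_{\ell j}>\sum_{i\in R_\ell}\zeta_{ij}\alpha_i\ge0.
\end{equation}
Let $Q$ be obtained from $(2E-P^\circ)(\eta)$ by multiplying row $i$ by
$\alpha_i$ and dividing column $(\ell,j)$ by $\Omega_{\ell j}$. For $y\in\R^n$,
write $u_{\ell j}=\sum_iQ_{i,(\ell,j)}\,y_i$. Given real numbers $h_{ij}$,
consider the equations
\begin{equation}\label{E:log}
\sigma_\ell y_i=\mx_T\bigl((\sigma_\ell u_{\ell j}+h_{ij})_j\bigr),
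\qquad i\in R_\ell,\quad 1\le\ell\le L.
\end{equation}
In the variables $x_i=e^{T\sigma_\ell y_i}$, $i\in R_\ell$, this is the
system~\eqref{E:PQ} with $c_i=0$, for the pair $(P^{T},Q)$, where $P^{T}$
denotes the block diagonal matrix with entries $e^{Th_{ij}}$.

\smallskip
\emph{Step 2: reduction to one equation.} Add an unknown $v$ and the equation
$v=\sum_i\alpha_iy_i$. Define $U_0=0$ and, for $1\le\ell\le L+1$,
\[
\omega_\ell U_\ell=v+\sum_{i\in R_1\cup\dots\cup R_{\ell-1}}\alpha_iy_i.
\]
Then $U_1=v$. As $\omega_{L+1}=2$, the added equation reads $U_{L+1}=v$.

Fix $\ell<L$, and abbreviate $\sigma=\sigma_\ell$ and $\rho=\rho(\ell)$. Put
$g=U_\rho-U_\ell$, and $z_i=\sigma(y_i-U_\ell)$ for $i\in R_\ell$. With
$p_j=\sigma(u_{\ell j}-U_\ell)$, the equations of block $\ell$ become
\begin{equation}\label{E:block}
z_i=\mx_T\bigl((p_j+h_{ij})_j\bigr),\qquad
\Omega_{\ell j}\,p_j=\eta_{\ell j}\omega_\rho\,g
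+\sum_{i\in R_\ell}\zeta_{ij}\alpha_iz_i.
\end{equation}
By~\eqref{E:contr}, this is a fixed point equation for a contraction in $z$,
with a contraction constant independent of $g$ and of $T\le\infty$. So it has a
unique solution $z(g)$. For finite $T$ this solution is analytic, and as
$T\to\infty$ it converges uniformly to the solution for $T=\infty$. The
definition of $U_{\ell+1}$ now gives
\[
U_{\ell+1}=U_\ell+F_{\ell,T}(U_\rho-U_\ell),\qquad\text{where}\quad
F_{\ell,T}(g)=\frac{\sigma}{\omega_{\ell+1}}\sum_{i\in R_\ell}\alpha_iz_i(g).
\]
The last block says $y_n=U_L+h_{n0}$, that is,
$U_{L+1}=U_L+\alpha_nh_{n0}/2$.

For fixed $v$, the Jacobian matrix of the block equations with respect to $y$
is block triangular with invertible diagonal blocks. So these equations
determine $y$ as an analytic function of $v$. Let $D_T(v)=v-U_L$. The
nondegenerate solutions of~\eqref{E:log} correspond to the simple roots of
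\begin{equation}\label{E:scalar}
D_T(v)=\alpha_nh_{n0}/2.
\end{equation}

\smallskip
\emph{Step 3: choice of the parameters.} We claim that for small $\delta$ we
can choose $\eta$ admissible for $2E-P^\circ$, the weights $\alpha_i$, and the
numbers $h_{ij}$ with $i<n$, so that $F_{\ell,\infty}$ is the ramp $F_\ell$ of
Lemma~\ref{L:PL} for all $\ell<L$.

First choose small numbers $\varepsilon_1,\dots,\varepsilon_{L-1}>0$, one after
the other, so that
\[
\eta^*_{\ell j}=\frac{\varepsilon_\ell\bar s_{\ell j}}
{1-\sigma_\ell\varepsilon_\ell\bar s_{\ell j}},\qquad 1\le j\le b,
\]
is admissible. It does not depend on $\delta$. We now treat the blocks
$\ell<L$ in order. Their weights will be $O(\delta)$, so that $\omega_\ell$ and
$\omega_\rho$, which only depend on earlier blocks, tend to $1$ as $\delta\to0$.

Suppose first that $a=1$, so that $b=\nu$. Give the only row of the block the
weight $\alpha=\delta/\varepsilon_\ell$, and put
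\[
\beta_j=\frac{\omega_{\ell+1}s_{\ell j}}{\alpha},\qquad
\eta_{\ell j}=\frac{\omega_\ell\,\beta_j}{\omega_\rho(1-\sigma\beta_j)}.
\]
Then $\eta_{\ell j}\to\eta^*_{\ell j}$ as $\delta\to0$. All $\zeta_{ij}$ vanish,
so~\eqref{E:block} gives $p_0=0$ and $p_j=\beta_jg$. Hence
$\sigma F_{\ell,\infty}$ is a maximum of affine functions with slopes
$0,s_{\ell1},\dots,s_{\ell\nu}$, whose constant terms are determined freely by
the $h_{ij}$. We choose them so that $F_{\ell,\infty}=F_\ell$.

Suppose now that $a>1$, so that $a=\nu$ and $b=1$. Keep
$\eta_{\ell1}=\eta^*_{\ell1}$, number the rows of the block from $1$ to $a$, and
take $h_{i0}=0$ and $h_{11}<\dots<h_{a1}$. For $T=\infty$ we have
$z_i=[p_1+h_{i1}]_+$. By~\eqref{E:block}, $p_1$ is an increasing piecewise
linear function of $g$, and the $z_i$ become positive in the order
$z_a,z_{a-1},\dots,z_1$. When exactly $j$ of them are positive, the slope of
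$\sigma F_{\ell,\infty}$ is
\begin{equation}\label{E:slopes}
\frac{\alpha_{a-j+1}+\dots+\alpha_a}{\omega_\ell+\alpha_1+\dots+\alpha_a}\cdot
\frac{\eta_{\ell1}\omega_\rho}
{\omega_\ell+\sigma\eta_{\ell1}\omega_\rho+\sum_{i\le a-j}\zeta_i\alpha_i},
\end{equation}
where the second factor is the slope of $p_1$. As a function of
$(\alpha_1,\dots,\alpha_a)$, the vector of the numbers~\eqref{E:slopes} for
$1\le j\le a$ vanishes at the origin and has an invertible differential there.
By the inverse function theorem, with $\omega_\ell$ and $\omega_\rho$ as
parameters, it takes the value $(s_{\ell1},\dots,s_{\ell a})$ for small
$\delta$, at a point satisfying
\[
\frac{\alpha_{a-j+1}}{\delta}\longrightarrow
\frac{1+\sigma\eta_{\ell1}}{\eta_{\ell1}}\,
(\bar s_{\ell j}-\bar s_{\ell,j-1})>0\qquad(\bar s_{\ell0}=0).
\]
So the weights are positive and $O(\delta)$. Let $g^{(1)}<\dots<g^{(a)}$ be the
break points of $F_\ell$. Let $p(g)$ be the continuous function which equals
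$\eta_{\ell1}\omega_\rho\,g/\Omega_{\ell1}$ up to $g^{(1)}$, and whose slope on
the piece starting at $g^{(j)}$ is the second factor in~\eqref{E:slopes}. Set
$h_{a-j+1,1}=-p(g^{(j)})$. These numbers are in the required order, $p_1=p(g)$
solves~\eqref{E:block}, and $F_{\ell,\infty}=F_\ell$.

In both cases $\eta\to\eta^*$, so $\eta$ is admissible for small $\delta$ by
Lemma~\ref{L:shear}. For small $\delta$ we can also take the last weight
$\alpha_n>0$ so that the sum of all the weights is $1$. This proves the claim.
We fix such a $\delta$.

\smallskip
\emph{Step 4: the solutions.} As $T\to\infty$, the function $D_T$ converges
uniformly to the function $D$ of Lemma~\ref{L:PL}. Choose $\gamma>0$ such that
each of the $(2\nu)^m$ intervals of that lemma has $D=0$ at one end and
$D\ge3\gamma$ at the other. Fix $T$ such that $|D_T-D|<\gamma$. Then $D_T$ takes
every value in $(\gamma,2\gamma)$ in the interior of each interval. The function
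$D_T$ does not depend on $h_{n0}$. By Sard's theorem, we can choose $h_{n0}$ so
that the right-hand side of~\eqref{E:scalar} is a regular value of $D_T$ in
$(\gamma,2\gamma)$. Then~\eqref{E:log} has at least $(2\nu)^m$ nondegenerate
solutions.

\smallskip
\emph{Step 5: the signs.} By Lemma~\ref{L:reduction}, it remains to show that
$(P^{T},Q)$ is a limit of opposite pairs. After a positive rescaling of its
columns, $P^{T}$ is the block diagonal part of a staircase matrix $P$. When
$a>1$, this uses $h_{i0}=0$ and $h_{11}<\dots<h_{a1}$. Multiply the rows of
block $\ell$ of $P$ by $\lambda^\ell$, and its columns by $\lambda^{-\ell}$. As
$\lambda\to0^+$, the result tends to the block diagonal part of $P$. So it
suffices to show that $(P,Q)$ is a limit of opposite pairs.

Take $\kappa>0$ small, and then a small $\eta'$ which is admissible for
$P+\kappa E$. The matrix $(P+\kappa E)(\eta')$ is as close to $P$ as we wish. By
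Lemmas~\ref{L:stair} and~\ref{L:shear}, it forms an opposite pair with
$(2E-P^\circ)(\eta)$, and hence with $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:two}]
The pair formed by
$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is a limit of
opposite pairs, as we see by replacing the zeros with small positive numbers.
The same holds for any pair derived from it by repeating and positively
rescaling rows and columns. We give the sign $+1$ to the copies of the first
row and column, and $-1$ to the others.

Let $\lambda_1,\dots,\lambda_N$, with $N\ge2$, be the affine functions tangent
to $e^u$ at $u=1,\dots,N$. Put $f=\max_{j\text{ even}}\lambda_j$ and
$g=\min_{j\text{ odd}}\lambda_j^{-1}$. At the points $u=1,\dots,N$, the number
$g(f(u))-u$ is negative for odd $u$ and positive for even $u$.

For $n=2$, take $N=k$, and replace $\max$ and $\min$ by $\mx_T$ and $\mn_T$ to
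get $f_T$ and $g_T$. In the variables $x_1=e^{Ty_1}$, $x_2=e^{-Ty_2}$, the
equations $y_1=f_T(y_2)$, $y_2=g_T(y_1)$ form a system~\eqref{E:PQ} for a pair
as above. For large $T$, the function $g_T(f_T(u))-u$ changes sign at least
$k-1$ times. After adding a small generic constant to $g_T$, its roots are
simple. So Lemma~\ref{L:reduction} gives $\Xi^1_{n,k}\ge k-1$ for all $n\ge2$.

For $k=2$, take $N=n$, and replace $f$ by $\max(f,-B)$ and $g$ by $\min(g,B)$
with $B$ large. The signs at $1,\dots,n$ do not change, and now $g(f(u))-u>0$
near $-\infty$. So there are at least $n$ sign changes. We can write
\[
f(u)=h'+\sum_{i\text{ even}}\alpha_i\max(u,t_i),\qquad
g(u')=h+\sum_{i\text{ odd}}\alpha_i\min(u',t_i),
\]
where $1\le i\le n$ and $\alpha_i>0$. Put $u=h+\sum_{i\text{ odd}}\alpha_iy_i$
and $u'=h'+\sum_{i\text{ even}}\alpha_iy_i$. Consider the equations
$y_i=\mx_T(u,t_i)$ for even $i$ and $y_i=\mn_T(u',t_i)$ for odd $i$. In the
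variables $x_i=e^{(-1)^iTy_i}$, they form a system~\eqref{E:PQ} with $k=2$,
again for a pair as above. For large $T$, and after a small generic change of
$h$, it has at least $n$ nondegenerate positive solutions. We conclude by
Lemma~\ref{L:reduction}.
\end{proof}

\section{Optimality of the hypotheses}\label{sec:opt}

By~\cite[Theorem~1.5]{MFRCSD}, the number of wrong signs in our results cannot
be lowered. The condition $n,k\ge2$ cannot be removed either, as the known rules
of signs show.

\begin{prop}\label{P:one}
Assume that $\min(n,k)=1$, that $A$ and $C$ are uniform and that $n_\A(C)$ is
finite. Then $n_\A(C)\le2d(\A,C)+1$.
\end{prop}

\begin{proof}
In whatever order they are listed, the numbers $\pi_I$ have at most $2d(\A,C)$
sign variations. If $n=1$, they are the coefficients of $xf_1'(x)$, and we apply
Descartes' rule and Rolle's theorem.

Let $k=1$ and $n_\A(C)>0$. By~\cite[Theorem~2.9]{BD}, $n_\A(C)$ is at most the
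number of sign variations of the coefficients of the affine relation of $\A$,
listed in an order determined by $C$. Delete the coefficient of $w_0$ from this
list and negate those before it. This lowers the number of variations by at
most one. By~\cite[Proposition~2.7]{BD}, the resulting signs are those of the
numbers $\pi_I$, up to a common sign.
\end{proof}

The condition $d(\A,C)=0$ also has a formulation in terms of sign
vectors~\cite{MFRCSD}. Let $C'$ and $W$ be the coefficient and exponent matrices
of the nonconstant monomials. If $x\ne x'$ are positive solutions, then
$(x^{w_j}-x'^{\,w_j})_j$ lies in the kernel of $C'$ and has the same signs as a
vector in the row space of $W$. One could hope to bound $n_\A(C)$ in terms of
the number of sign vectors common to these two spaces. Our systems are minimal
for this measure too.

\begin{prop}
Let $(P,Q)$ be an opposite pair, and let $C'$ and $W$ be as
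in~\eqref{E:blocks}. A nonzero sign vector common to the kernel of $C'$ and the
row space of $W$ equals $\pm(\sigma_1,\dots,\sigma_n,\tau_1,\dots,\tau_k)$.
\end{prop}

\begin{proof}
Write the vector of the row space as $W^t(\sigma_i\xi_i)_i$ with $\xi\ne0$. Some
positive rescaling of its coordinates lies in the kernel of $C'$. This means
that $M\xi=\xi$, where $M=\Lambda P\Lambda'Q^t$ and $\Lambda,\Lambda'$ are
positive diagonal matrices. Since the pair is opposite, the Cauchy--Binet
formula gives $\det(\mathrm{Id}-sM)=1-\sum_{r\ge1}a_rs^r$ with all $a_r\ge0$.
So $1$ is the only positive eigenvalue of the positive matrix $M$. By the
Perron--Frobenius theorem, $\xi$ or $-\xi$ is positive. As $Q$ is positive, the
result follows.
\end{proof}

We close with two questions. What is the largest exponent that can replace
$1/48$ in Theorem~\ref{thm:power} for large $n$ and $k$? And is $\Xi^1_{n,k}$
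bounded above by $2^{O(n+k)}$? A positive answer to the second one would show
that the exponential growth found here is the true order.

\end{document}
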